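\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}

\title{{\Large The Optimal Loss of t-SNE\\ for Arbitrary Input Data}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\re}{{\mathbb{R}}}
\newcommand{\n}{{\mathbb{N}}}
\newcommand{\z}{{\mathbb{Z}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\prf}{\noindent{\sc Proof.}\ }
\newcommand{\qed}{\hspace{1em}{$\Box$}\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\footnotesize We determine the infimum of the t-SNE loss for
every input, every output dimension and every polynomial kernel, up to
an additive constant that depends neither on the input nor on the
number of points. For the usual planar method it equals the cost of a
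minimum logarithmic arrangement minus the logarithm of the perplexity,
with a logarithmic error which is sharp. We characterize the inputs
with bounded loss, and we show that almost optimal embeddings contain
almost optimal hierarchical clusterings.}

\vspace{.4cm}
\noindent{\footnotesize {\bf AMS subject classifications:} 62H30,
68R12, 05C78.}

\vspace{.4cm}
\noindent{\footnotesize {\bf Key words:} t-SNE, non-local energies,
logarithmic arrangement, hierarchical clustering, hyperfinite graphs.}
\end{abstract}

\section{Introduction}

Many methods of data visualization place $n$ objects in a space of low
dimension by minimizing a non-convex energy. A standard one is t-SNE,
due to {\sc L. van der Maaten} and {\sc G. Hinton} \cite{mh}. The data
are summarized by a symmetric probability distribution $(p_{ij})$ on
pairs, and one looks for points $Y=(y_1,\ldots,y_n)$ in $\re^m$ which
minimize
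\begin{equation}\label{defn:loss}
L_{m,a}(Y)=\sum_{i\ne j}p_{ij}\log\frac{p_{ij}}{q_{ij}},\qquad
q_{ij}=\frac{(1+|y_i-y_j|^2)^{-a}}{\sum_{k\ne l}(1+|y_k-y_l|^2)^{-a}}.
\end{equation}
The usual choice is $m=2$, $a=1$. Other exponents are used in
\cite{maaten,kobak}, where their effect is studied heuristically and by
experiment.

The mathematical theory has so far dealt mostly with special classes of
inputs:
\begin{itemize}
\item data made of well separated clusters, for which the initial phase
of gradient descent is analyzed in \cite{ls,ahk,caima};

\item independent samples with perplexity proportional to $n$, for
which the loss has a limit described in \cite{af};

\item independent samples with smaller perplexity, for which scaling
laws and a continuum functional of Perona-Malik type are obtained in
\cite{mp,chmp};

\item almost equidistant or otherwise unfavourable data, for which the
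output can be misleading (see \cite{bsv,limossel}).
\end{itemize}

To our knowledge, these works leave open the basic question about
(\ref{defn:loss}): given an arbitrary input, how small can the loss be?
In particular, it was not known which inputs admit an embedding with
bounded loss, nor how much is gained by changing $m$ or $a$.

We answer these questions by reducing (\ref{defn:loss}) to a
one-dimensional discrete problem. The relevant quantity is
\begin{equation}\label{defn:A}
A=\min_{\pi}\sum_{i\ne j}p_{ij}\log|\pi_i-\pi_j|,
\end{equation}
where $\pi$ ranges over the permutations of $\{1,\ldots,n\}$. This is
the \emph{minimum logarithmic arrangement} problem, which was
introduced in \cite{cklmpr} in order to compress graphs.

Let $L^*_{m,a}$ be the infimum of (\ref{defn:loss}), and let us assume
for the moment that the input has perplexity $K$. We prove (Theorem
\ref{thm:main}) the following facts, where $c$ depends only on $m$ and
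$a$.
\begin{enumerate}
\renewcommand{\labelenumi}{(P\arabic{enumi})\ }
\item Up to an error $c$, the value $L^*_{m,a}$ is that of an explicit
problem on the binary tree, which involves $m$ and $a$ only through
$\gamma=2a/m$.

\item $L^*_{m,a}\ge A-\log K-c$ for all $m$ and $a$.

\item If $\gamma\le1$, then $L^*_{m,a}\le A-\log K+\log(1+A)+c$.

\item If $\gamma>1$, then up to an error $c$ the value $L^*_{m,a}$ is
that of an arrangement problem in which points may share a position.

\item If $\gamma\le 1$, the dyadic cubes of a suitable grid turn every
almost optimal embedding into an almost optimal hierarchical
clustering.
\end{enumerate}

The logarithm in (P3) cannot be removed, its coefficient cannot be
lowered, and (P3) is false for every $\gamma>1$. The usual t-SNE lies
exactly at the threshold $\gamma=1$. Thus for $a=1$ a fixed output
dimension larger than two improves the optimal loss only by a lower
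order term, while dimension one can be worse by
$\frac12\log n$ to leading order.

The proofs are elementary. They use two classical devices, namely
randomly shifted hierarchies \cite{bartal,arora} and the interleaving of
binary digits \cite{morton}. The link between arrangements and
hierarchies appears in \cite{cc}. The new point is that the
normalizing sum in (\ref{defn:loss}) controls the number of points in
each cluster, with the right constant in front of the logarithm. All
our results concern the global infimum, and we make no claim about the
configurations reached by gradient descent.

Notation is collected in \S\,\ref{sec:prelim}. The problem on the
binary tree is studied in \S\,\ref{sec:dyadic}, and it is compared with
(\ref{defn:loss}) in \S\,\ref{sec:general}. In \S\,\ref{sec:part} we
relate $A$ to partitions into small sets. The main theorem is in
\S\,\ref{sec:main}, and \S\,\ref{sec:examples} contains applications
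and the examples which show sharpness.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ with $n\ge2$, and $\n=\{0,1,2,\ldots\}$.
Logarithms without a subscript are natural, and
$\log^+x=\max\{\log x,0\}$. Constants denoted by $c$ never depend on
$n$ or on the input.

\subsection{Inputs}

An \emph{input} is any matrix of non-negative numbers $p_{j|i}$, with
$i,j\in[n]$, such that $p_{i|i}=0$ and $\sum_jp_{j|i}=1$ for every $i$.
As in \cite{mh} we set $p_{ij}=(p_{j|i}+p_{i|j})/(2n)$. We also set
$$H:=-\sum_{i\neq j}p_{ij}\log p_{ij},\qquad\rho:=\max_{i,j}p_{j|i}.$$

The distribution $(p_{ij})$ is the mean of $(p_{j|i}/n)$ and of its
transpose, hence $H\ge\log n$. The input has \emph{perplexity} $K$ if
every row has entropy $\log K$, and in this case
\begin{equation}\label{est:H}
\log(nK)\le H\le\log(nK)+\log2.
\end{equation}

Given numbers $f_{ij}$, we use the average
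$$\av{f_{ij}}:=\frac1n\sum_{i}\sum_{j\ne i}p_{j|i}f_{ij}.$$
It equals $\sum_{i\ne j} p_{ij}f_{ij}$ if $f$ is symmetric, and it is
the arithmetic mean over $i$ if $f$ does not depend on $j$.

\subsection{Arrangements}

For every integer $B\ge1$ we consider the truncated version of
(\ref{defn:A}) given by
$$A_B:=\min_\pi\av{\log^+\frac{|\pi_i-\pi_j|}{B}},$$
so that $A_1=A$. Moreover we set
\begin{equation}\label{defn:D}
D:=A+\log n-H,\qquad\Lambda:=4+A+\log\rho.
\end{equation}

\begin{lemma}\label{lemma:AB}
If $B=\lfloor1/\rho\rfloor$, then
$$A-\log B\le A_B\le A-\log B+2,\qquad 1+A_B\le\Lambda\le4+A_B.$$
\end{lemma}
\prf For every $\pi$ we have that
$$\log^+\frac{|\pi_i-\pi_j|}{B}=\log|\pi_i-\pi_j|-\log B+
\log^+\frac{B}{|\pi_i-\pi_j|}.$$
For fixed $i$, each value of $|\pi_i-\pi_j|$ occurs at most twice.
Hence the average of the last term lies between $0$ and
$2\rho\sum_{k=1}^B\log(B/k)\le2\rho B\le2$. This gives the first pair
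of inequalities. The second pair follows because
$1/(2\rho)<B\le1/\rho$. \qed

\subsection{Hierarchies}

For $x,x'\in\n$ let
$$h(x,x'):=\min\{l\in\n:\ \lfloor x/2^l\rfloor=\lfloor x'/2^l\rfloor\}.$$
If $x\ne x'$, this is the position of the highest binary digit in which
$x$ and $x'$ differ, the lowest digit having position $1$. In any case
$1+|x-x'|\le2^{h(x,x')}$.

A \emph{labeling} is a map $z:[n]\to\n$, not necessarily injective. For
each $l$ the condition $h(z_i,z_j)\le l$ defines a partition of $[n]$,
and these partitions are nested. The smallest cluster which contains
both $i$ and $j$ has
$$N_{ij}(z):=\#\{k\in[n]:\ h(z_i,z_k)\le h(z_i,z_j)\}$$
elements, and we define the cost of the hierarchy by
$$S(z):=\av{\log N_{ij}(z)}.$$
This is the logarithmic case of the generalized cost of {\sc S.
Dasgupta} \cite{dasgupta}, and it is closely related to the structural
entropy of \cite{lipan}.

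If $\pi$ lists the points in non-decreasing order of $z$, then every
cluster is an interval, so that $|\pi_i-\pi_j|<N_{ij}(z)$. Therefore
\begin{equation}\label{est:AS}
A\le S(z)\qquad\mbox{for every labeling }z.
\end{equation}

Finally, we need the inequality
\begin{equation}\label{est:sum}
\sum_{l\in\n}\min\{1,x2^{-l}\}\le\frac{\log^+x}{\log2}+2\qquad\forall\,x\ge0.
\end{equation}
It is clear for $x\le1$. If $x=2^{k-s}$ with $k\geq 1$ an integer and
$0\le s<1$, then the sum is $k+2^{1-s}\le k+2-s$.

\section{The Dyadic Functionals $T_\gamma$}\label{sec:dyadic}

For $\gamma>0$ and a labeling $z$ we define
\begin{equation}\label{defn:T}
T_\gamma(z):=\gamma\log2\,\av{h(z_i,z_j)}+
\log\sum_{i,j\in[n]}2^{-\gamma h(z_i,z_j)},
\end{equation}
where the sum includes the terms with $i=j$. We denote the infimum by
$T^*_\gamma$.

\subsection{Statement of the results}

The first result holds for every exponent and involves no error term.

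\begin{thm}\label{thm:below}
For every $\gamma>0$ and every labeling $z$ we have that
$$T_\gamma(z)\ge S(z)+\log n\ge A+\log n.$$
\end{thm}

When $\gamma\le1$ this estimate is almost attained.

\begin{thm}\label{thm:above}
If $0<\gamma\le1$, then $T^*_\gamma\le A+\log n+\log\Lambda+7$.
\end{thm}

When $\gamma>1$ a different problem appears. For $f:[n]\to\z$ we set
$$M(f):=\#\{(i,j)\in[n]^2:\ f_i=f_j\},$$
$$U_\gamma(f):=\gamma\av{\log(1+|f_i-f_j|)}+\log M(f),$$
and we denote the infimum of $U_\gamma$ by $U^*_\gamma$.

\begin{thm}\label{thm:super}
If $\gamma>1$, then
$$U^*_\gamma\le T^*_\gamma\le U^*_\gamma+2\gamma\log2-\log(1-2^{1-\gamma}).$$
\end{thm}

\subsection{Estimates from below}

\noindent{\sc Proof of Theorem \ref{thm:below}.} Let
$Z_i:=\sum_k2^{-\gamma h(z_i,z_k)}$. At least $N_{ij}(z)$ terms of this
sum are greater than or equal to $2^{-\gamma h(z_i,z_j)}$, hence
$$\log N_{ij}(z)\le\gamma\log2\cdot h(z_i,z_j)+\log Z_i.$$
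By the concavity of the logarithm,
$$\av{\log Z_i}=\frac1n\sum_i\log Z_i\le\log\sum_iZ_i-\log n.$$
Averaging the first inequality we obtain that
$S(z)\le T_\gamma(z)-\log n$. The rest is (\ref{est:AS}). \qed

\subsection{Estimates from above}

Two close integers can have a large value of $h$. The next lemma
removes this defect by a translation.

\begin{lemma}\label{lemma:shift}
Let $u:[n]\to\z$, and let $B\ge1$ be an integer. Then there exists
$\sigma\in\z$ such that $x_i:=\lfloor(u_i+\sigma)/B\rfloor$ is a
labeling and
$$\log2\,\av{h(x_i,x_j)}\le\av{\log^+\frac{|u_i-u_j|}{B}}+2\log2.$$
\end{lemma}
\prf We can assume that $0\le u_i<B2^R$ for all $i$, with $R\in\n$. Let
$\sigma$ be uniformly distributed in $\{0,\ldots,B2^R-1\}$. We have
$h(x_i,x_j)>l$ if and only if $u_i+\sigma$ and $u_j+\sigma$ have
different integer quotients by $B2^l$. This is impossible for $l>R$,
and for $l\le R$ it has probability at most $|u_i-u_j|/(B2^l)$. Summing
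over $l$ and using (\ref{est:sum}), we see that the required inequality
holds in expectation. Hence it holds for some $\sigma$. \qed

\noindent{\sc Proof of Theorem \ref{thm:above}.} Let
$B=\lfloor1/\rho\rfloor$, and let $\pi$ attain $A_B$. We apply Lemma
\ref{lemma:shift} with $u=\pi$, and we set $g_{ij}:=h(x_i,x_j)$. Then
\begin{equation}\label{est:G}
G:=\log2\,\av{g_{ij}}\le A_B+2\log2.
\end{equation}
Since $\pi$ is injective, for every $i$ and $l$ at most $B2^l$ indices
$j$ satisfy $g_{ij}\le l$.

Now we spread the digits of $x_i$ apart. Let
$$\theta:=\frac1{1+A_B}\in\,]0,1],\qquad
\varphi(l):=\left\lceil\frac{(1+\theta)l}{\gamma}\right\rceil.$$
We have $\varphi(0)=0$, and $\varphi$ is strictly increasing on $\n$
because $\gamma\le1$. If $x_i=\sum_{l\ge1}b_{il}2^{l-1}$ with
$b_{il}\in\{0,1\}$, we define
$$z_i:=\sum_{l\ge1}b_{il}2^{\varphi(l)-1}.$$
Then $h(z_i,z_j)=\varphi(g_{ij})$, and therefore
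$$(1+\theta)g_{ij}\le\gamma h(z_i,z_j)\le(1+\theta)g_{ij}+1.$$

By (\ref{est:G}) we have $\theta G\le2\log2$. Hence the first term of
(\ref{defn:T}) satisfies
\begin{equation}\label{est:attr}
\gamma\log2\,\av{h(z_i,z_j)}\le(1+\theta)G+\log2\le A_B+5\log2.
\end{equation}
As for the second term, since $1-2^{-\theta}\ge\theta/2$, for every $i$
we have that
\begin{equation}\label{est:rep}
\sum_j2^{-\gamma h(z_i,z_j)}\le\sum_{l\in\n}B2^l\,2^{-(1+\theta)l}
=\frac{B}{1-2^{-\theta}}\le2B(1+A_B).
\end{equation}
From (\ref{est:attr}) and (\ref{est:rep}) it follows that
$$T_\gamma(z)\le A_B+\log B+\log n+\log(1+A_B)+6\log2.$$
We conclude by Lemma \ref{lemma:AB}, because $2+6\log2<7$. \qed

\noindent{\sc Proof of Theorem \ref{thm:super}.} For every labeling $z$
we have $1+|z_i-z_j|\le2^{h(z_i,z_j)}$, and the sum in (\ref{defn:T})
is at least $M(z)$. Thus $U_\gamma(z)\le T_\gamma(z)$, which proves the
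first inequality.

Given $f:[n]\to\z$, let $z=f+\sigma$ be the labeling provided by Lemma
\ref{lemma:shift} with $B=1$. Then
$$\gamma\log2\,\av{h(z_i,z_j)}\le\gamma\av{\log(1+|f_i-f_j|)}+2\gamma\log2.$$
Applying the Cauchy-Schwarz inequality in each dyadic interval of
length $2^l$, we see that at most $2^lM(f)$ pairs $(i,j)$ satisfy
$h(z_i,z_j)\le l$. Hence
$$\sum_{i,j}2^{-\gamma h(z_i,z_j)}\le
\sum_{l\in\n}2^{-\gamma l}2^lM(f)=\frac{M(f)}{1-2^{1-\gamma}},$$
and the second inequality follows. \qed

\section{The general family $L_{m,a}$}\label{sec:general}

In this section we fix $m\ge1$ and $a>0$, and we set $\gamma=2a/m$.
Given $Y\in(\re^m)^n$, we write
$$d_{ij}:=|y_i-y_j|,\qquad w_{ij}:=(1+d_{ij}^2)^{-a},\qquad
Z:=\sum_{i\ne j}w_{ij}.$$
With this notation
\begin{equation}\label{rel:L}
L_{m,a}(Y)+H=\av{-\log w_{ij}}+\log Z.
\end{equation}

It is convenient to include the diagonal in the sum, and so we
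introduce
$$E(Y):=\av{-\log w_{ij}}+\log(Z+n)\ \ge\ L_{m,a}(Y)+H.$$
After a contraction, this modification costs only a constant.

\begin{lemma}\label{lemma:scale}
For every $Y$ there exists $t\in\,]0,1]$ such that
$$E(tY)\le L_{m,a}(Y)+H+(a+2)\log2.$$
\end{lemma}
\prf If $Z\ge n$ we take $t=1$. Otherwise we define $t$ by
$t^{2a}=Z/n$, and we denote by $w'_{ij}$ the weights of $tY$. Since
$$t^2(1+d^2)\le1+t^2d^2\le2\max\{1,t^2(1+d^2)\},$$
we have that $\sum_{i\ne j}w'_{ij}\le t^{-2a}Z=n$, and that
$$-\log w'_{ij}\le a\log2+\log^+\frac{Z}{nw_{ij}}
=a\log2+\log\frac{Z}{nw_{ij}}+\log^+\frac{nw_{ij}}{Z}.$$
Let $Z_i:=\sum_{k\ne i}w_{ik}$. Since $w_{ij}\le Z_i$, by concavity
$$\av{\log^+\frac{nw_{ij}}{Z}}\le
\frac1n\sum_i\log\Big(1+\frac{nZ_i}{Z}\Big)\le\log2.$$
Therefore
$$E(tY)\le a\log2+\av{-\log w_{ij}}+\log\frac Zn+\log2+\log(2n),$$
and we conclude by (\ref{rel:L}). \qed

Let $\mu:\n^m\to\n$ be the bijection which interleaves binary digits:
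the digit in position $b$ of the coordinate $\alpha$ goes to position
$(b-1)m+\alpha$. Given $y,y'\in[0,+\infty[^m$, let $\ell(y,y')$ be the
least $l\in\n$ such that $y$ and $y'$ lie in the same half-open dyadic
cube of side $2^l$. Taking integer parts coordinatewise, we have that
\begin{equation}\label{rel:morton}
\ell(y,y')=\left\lceil
\frac{h\big(\mu(\lfloor y\rfloor),\mu(\lfloor y'\rfloor)\big)}{m}\right\rceil,
\qquad 1+|y-y'|^2\le(m+1)\,4^{\ell(y,y')}.
\end{equation}

\begin{thm}\label{thm:compare}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})\ }
\item For every $Y$ there exists $s\in\re^m$ such that all the points
$y_i+s$ lie in $[0,+\infty[^m$, and the labeling
$z_i:=\mu(\lfloor y_i+s\rfloor)$ satisfies
$$T_\gamma(z)\le E(Y)+2a\log(8(m+1)).$$

\item For every labeling $z$, the points $y_i:=\mu^{-1}(z_i)$ satisfy
$$E(Y)\le T_\gamma(z)+a\log(16(m+1))+m\log3-\log(1-4^{-a}).$$
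\end{enumerate}
\end{thm}
\prf Let us begin with (i). We can assume that $y_i\in[0,2^R[^m$ for
all $i$, with $R\in\n$. Let $s$ be uniformly distributed in
$[0,2^R[^m$, and let $\ell_{ij}:=\ell(y_i+s,y_j+s)$. The event
$\ell_{ij}>l$ is impossible for $l>R$. For $l\le R$, a union bound over
the coordinates shows that its probability is at most
$\sqrt m\,d_{ij}2^{-l}$. By (\ref{est:sum}), the expectation of
$2\log2\cdot\ell_{ij}$ is at most
$$2\log^+(\sqrt m\,d_{ij})+4\log2\le\log(1+d_{ij}^2)+\log(16(m+1)).$$
By (\ref{rel:morton}) we have $\gamma h(z_i,z_j)\le2a\ell_{ij}$. Hence
for some $s$
\begin{equation}\label{est:i1}
\gamma\log2\,\av{h(z_i,z_j)}\le\av{-\log w_{ij}}+a\log(16(m+1)).
\end{equation}
On the other hand $\gamma h(z_i,z_j)\ge2a(\ell_{ij}-1)$, so that for
all $i$ and $j$, equal or not,
\begin{equation}\label{est:i2}
2^{-\gamma h(z_i,z_j)}\le4^a\,4^{-a\ell_{ij}}\le(4(m+1))^aw_{ij}.
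\end{equation}
Statement (i) follows from (\ref{est:i1}) and (\ref{est:i2}).

Now we prove (ii). Let $\ell_{ij}:=\ell(y_i,y_j)$. By (\ref{rel:morton})
we have that
\begin{equation}\label{est:ii1}
-\log w_{ij}\le\gamma\log2\cdot h(z_i,z_j)+a\log(4(m+1)).
\end{equation}

Let us fix $l\in\n$, and let $n_Q$ be the number of indices $i$ such
that $y_i$ lies in the dyadic cube $Q$ of side $2^l$. Two points at
distance at most $2^l$ lie in equal or adjacent cubes, and each cube is
equal or adjacent to at most $3^m$ cubes. Since
$2n_Qn_{Q'}\le n_Q^2+n_{Q'}^2$, it follows that
$$\#\{(i,j):\ d_{ij}\le2^l\}\le3^m\sum_Qn_Q^2=3^m\,\#\{(i,j):\ \ell_{ij}\le l\}.$$
If $l$ is the least element of $\n$ with $d_{ij}\le2^l$, then
$w_{ij}\le4^{a(1-l)}$. Therefore
\begin{align*}
Z+n&\le\sum_{l\in\n}4^{a(1-l)}\,\#\{(i,j):\ d_{ij}\le2^l\}\\
&\le\frac{3^m4^a}{1-4^{-a}}\sum_{i,j}4^{-a\ell_{ij}}
\le\frac{3^m4^a}{1-4^{-a}}\sum_{i,j}2^{-\gamma h(z_i,z_j)}.
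\end{align*}
Together with (\ref{est:ii1}), this proves (ii). \qed

\section{Partitions into Small Sets}\label{sec:part}

The quantity $A_B$ can be estimated one scale at a time. The \emph{cut}
of a partition of $[n]$ is the total weight $\sum p_{ij}$ of the pairs
which it separates. For real $r\ge1$, let $\phi(r)$ be the least cut of
a partition whose parts have at most $r$ elements. The function $\phi$
is non-increasing, and it vanishes for $r\ge n$. We set
$$I_B:=\int_B^{+\infty}\phi(r)\,\frac{dr}{r}.$$

\begin{thm}\label{thm:part}
For every integer $B\ge1$ we have that $I_B-2\le A_B\le4I_B+1$.
\end{thm}
\prf Let $\pi$ attain $A_B$, and let $r\ge1$. We divide the arrangement
into intervals of length $\lfloor r\rfloor\ge r/2$, with a uniformly
random offset. This shows that
$$\phi(r)\le\av{\min\{1,\,2|\pi_i-\pi_j|/r\}}.$$
The first inequality follows, because for every $x>0$
$$\int_B^{+\infty}\min\{1,2x/r\}\,\frac{dr}{r}\le\log^+\frac{2x}{B}+1
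\le\log^+\frac xB+2.$$

For the second one, let $r_{-1}:=B$, and let $r_l:=B\,2^{2^l}$ for
$l\in\n$. Let $\Pi_l$ be a partition which attains $\phi(r_l)$, chosen
to be the trivial one when $r_l\ge n$. We number the parts of each
$\Pi_l$, and we let $\pi$ order the points lexicographically, with
larger $l$ taking precedence.

If $l$ is the largest index such that $\Pi_l$ separates $i$ and $j$,
then all the points between $i$ and $j$ lie in one part of $\Pi_{l+1}$,
hence $|\pi_i-\pi_j|<r_{l+1}$. If there is no such index, then
$|\pi_i-\pi_j|<r_0$. Therefore
$$A_B\le\log2+\sum_{l\in\n}2^{l+1}\log2\cdot\phi(r_l).$$
Since $\phi$ is non-increasing, the integral of $\phi(r)/r$ over
$[r_{l-1},r_l]$ is at least $2^{l-1}\log2\cdot\phi(r_l)$. Hence the
last sum is at most $4I_B$. \qed

\section{The Optimal Loss}\label{sec:main}

We can now state our main theorem. We recall that $D$ and $\Lambda$ are
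defined in (\ref{defn:D}).

\begin{thm}\label{thm:main}
Let $m\ge1$ and $a>0$, and let
$$\gamma:=\frac{2a}{m},\qquad c_0:=2a\log(8(m+1))+(a+2)\log2.$$
Then for every $n\ge2$ and every input the following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(P\arabic{enumi})\ }
\item $|L^*_{m,a}-(T^*_\gamma-H)|\le c(m,a)$.

\item $L^*_{m,a}\ge D-c_0$.

\item If $\gamma\le1$, then $L^*_{m,a}\le D+\log\Lambda+c(a)$.

\item If $\gamma>1$, then $|L^*_{m,a}-(U^*_\gamma-H)|\le c(m,a)$.

\item Let $\gamma\le1$, and let $L_{m,a}(Y)\le L^*_{m,a}+\delta$. Then
there exist $t\in\,]0,1]$ and $s\in\re^m$ such that the labeling
$z_i:=\mu(\lfloor ty_i+s\rfloor)$ satisfies
$$S(z)\le\inf_{z'}S(z')+\log\Lambda+\delta+c(m,a).$$
\end{enumerate}
\end{thm}

For inputs of perplexity $K$, by (\ref{est:H}) the number $D$ differs
from $A-\log K$ by at most $\log2$. Since $\Lambda\le4+A$, we recover
the statements of the introduction.

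For nearest neighbour graphs the error can be expressed in terms of the
main term itself, uniformly in the perplexity.

\begin{cor}\label{cor:knn}
Let $2a\le m$, and let us assume that each row of the input is uniform
on $K$ entries. Then, with $c=c(m,a)$,
$$A_K-c\le L^*_{m,a}\le A_K+\log(1+A_K)+c,$$
$$I_K-c\le L^*_{m,a}\le5I_K+c.$$
\end{cor}

\begin{cor}\label{cor:bounded}
Let $2a\le m$. A family of inputs with bounded perplexity has bounded
optimal loss if and only if the integrals
$\int_1^{+\infty}\phi(r)\,dr/r$ are bounded.
\end{cor}

\begin{rmk}\begin{em}
A family of graphs of bounded degree is hyperfinite in the sense of
{\sc G. Elek} \cite{elek} if $\phi(r)\to0$ as $r\to+\infty$, uniformly
over the family. Thus bounded loss is equivalent to hyperfiniteness
with a Dini condition on the rate.
\end{em}\end{rmk}

\begin{rmk}\begin{em}
For $a=1$ and $m\ge2$, statements (P2) and (P3) give
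$$0\le L^*_{2,1}-L^*_{m,1}\le\log\Lambda+2\log(m+1)+c$$
with an absolute constant $c$. We do not know whether the dependence on
$m$ is optimal. By (P1), the planar method is equivalent, up to an
absolute constant in the optimal loss, to the method on the line with
$a=1/2$.
\end{em}\end{rmk}

\subsection{Proofs}

\noindent{\sc Proof of Theorem \ref{thm:main}.} Let $Y$ be any
configuration. By Lemma \ref{lemma:scale}, and by statement (i) of
Theorem \ref{thm:compare} applied to $tY$, there exist $t$ and $s$ such
that $z_i:=\mu(\lfloor ty_i+s\rfloor)$ satisfies
\begin{equation}\label{est:main}
T_\gamma(z)\le L_{m,a}(Y)+H+c_0.
\end{equation}
Hence $T^*_\gamma\le L^*_{m,a}+H+c_0$. Conversely, since
$L_{m,a}+H\le E$, statement (ii) of Theorem \ref{thm:compare} yields
$L^*_{m,a}+H\le T^*_\gamma+c(m,a)$. This proves (P1).

Statement (P2) follows from (\ref{est:main}) and Theorem
\ref{thm:below}. Statement (P4) follows from (P1) and Theorem
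\ref{thm:super}.

In order to prove (P3), let $m_0:=\lceil2a\rceil\le m$. Since
$\re^{m_0}$ is a subspace of $\re^m$, we have
$L^*_{m,a}\le L^*_{m_0,a}$. Now we apply (P1) in dimension $m_0$, and
Theorem \ref{thm:above} with exponent $2a/m_0\le1$. The resulting
constant depends only on $a$.

Finally, let $Y$ be as in (P5), and let $z$ satisfy (\ref{est:main}).
By Theorem \ref{thm:below} and (P3),
$$S(z)\le L^*_{m,a}+\delta+H-\log n+c_0\le A+\log\Lambda+\delta+c(m,a).$$
We conclude by (\ref{est:AS}). \qed

\noindent{\sc Proof of Corollary \ref{cor:knn}.} In this case
$\rho=1/K$. By (\ref{est:H}) and Lemma \ref{lemma:AB} we have that
$A_K-3\le D\le A_K$ and $\Lambda\le4+A_K$. Thus the first line follows
from (P2) and (P3). The second line follows from the first one, from
Theorem \ref{thm:part}, and from $\log(1+x)\le1+x/4$. \qed

\noindent{\sc Proof of Corollary \ref{cor:bounded}.} By (\ref{est:H})
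the difference $A-D$ is bounded, and $\Lambda\le4+A$. By (P2) and (P3),
the optimal loss is bounded if and only if $A$ is bounded. It remains
to apply Theorem \ref{thm:part} with $B=1$. \qed

\section{Examples}\label{sec:examples}

The first three examples show that Theorem \ref{thm:main} is sharp. The
others estimate the optimal loss for some classical graphs. Except in
Example \ref{ex:super}, we assume that $2a\le m$. Constants may depend
on $m$ and $a$.

We denote by $\delta(i,j)$ the distance on the cycle with $n\ge3$
vertices. Listing the vertices as $1,2,n,3,n-1,\ldots$ we obtain an
arrangement with
\begin{equation}\label{est:fold}
|\pi_i-\pi_j|\le2\delta(i,j).
\end{equation}

\begin{example}\begin{em}
Let us divide $[n]$ into groups of $K+1$ points, and let $p_{j|i}=1/K$
for distinct points of the same group. Collapsing each group to a point
and moving the groups apart, we see that $L^*_{m,a}=0$. Since
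$H=\log(nK)$ and $\log K-2\le A\le\log K$, we have $-2\le D\le0$. Hence
(P2) is attained up to a constant, for every $K$.
\end{em}\end{example}

\begin{example}\begin{em}
Let us consider the harmonic weights of \cite{kleinberg}, namely
$$p_{j|i}=\frac1{\lambda\,\delta(i,j)},\qquad
\lambda:=\sum_{j\ne i}\frac1{\delta(i,j)}\ge\log n.$$
Then $H=\log n+\log\lambda+\av{\log\delta(i,j)}$, while
$A\le\av{\log\delta(i,j)}+\log2$ by (\ref{est:fold}). Since the loss is
non-negative and $\Lambda\le4+\log n$, we obtain that
$$L^*_{m,a}-D\ge\log\lambda-\log2\ge\log\log n-\log2\ge\log\Lambda-c.$$
Hence (P3) is attained up to a constant, and the error tends to
infinity with $n$.
\end{em}\end{example}

\begin{example}\label{ex:super}\begin{em}
Let $\gamma=2a/m>1$. We take $p_{j|i}=1/(\gamma(n-1))$ for all
$j\ne i$, and we add $(1-1/\gamma)/2$ when $\delta(i,j)=1$. By
(\ref{est:fold}),
$$A\le\log2+\frac1\gamma\log n.$$

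Let $f:[n]\to\z$, and let $r_0:=n(n-1)/(2M(f))$. By the Cauchy-Schwarz
inequality, each value of $f_i-f_j$ is taken by at most $M(f)$ pairs.
Hence for $r\ge1$ the proportion of pairs $i\ne j$ with
$1+|f_i-f_j|\le r$ is at most $r/r_0$. Integrating against $dr/r$, we
see that the arithmetic mean of $\log(1+|f_i-f_j|)$ over these
$n(n-1)$ pairs is at least $\log r_0-1$. It follows that
$$U_\gamma(f)\ge\log r_0-1+\log M(f)=\log\frac{n(n-1)}2-1.$$
By (P4) we conclude that
$$L^*_{m,a}-D\ge\Big(1-\frac1\gamma\Big)\log n-c,$$
and so (P3) fails for every $\gamma>1$. For the input corresponding to
$\gamma=2$ we obtain in particular that
$$L^*_{1,1}-L^*_{2,1}\ge\tfrac12\log n-\log\log n-c.$$
\end{em}\end{example}

\begin{example}\begin{em}
Let us assume that the pairs with $p_{ij}>0$ form a graph of maximum
degree $\Delta$ with no complete minor on $k$ vertices. This includes
planar graphs. Then $L^*_{m,a}\le c\,\Delta k^{3/2}$, for every $n$.

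Indeed, by the separator theorem of \cite{ast}, every set $V$ of
vertices is the disjoint union of three sets $V_1$, $V_0$, $V_2$ such
that $|V_0|\le k^{3/2}|V|^{1/2}$, both $V_1$ and $V_2$ have at most
$2|V|/3$ elements, and no edge joins $V_1$ to $V_2$. We start from
$[n]$, arrange the three sets in this order, and repeat the
construction in $V_1$ and in $V_2$.

Each edge has total weight at most $2/n$, and it touches the separator
of the last set $V$ which contains both its endpoints. Therefore
$$A\le\frac{2\Delta k^{3/2}}{n}\sum_V|V|^{1/2}\log|V|.$$
For each $l\in\n$, the sets $V$ with $(3/2)^l<|V|\le(3/2)^{l+1}$ are
pairwise disjoint. Hence the sum is at most
$n\sum_l(l+1)(3/2)^{-l/2}$. The claim follows from (P3), because
$D\le A$ and $\Lambda\le 4+A$.
\end{em}\end{example}

\begin{example}\begin{em}
Let us consider the cube $\{0,1\}^d$, with $n=2^d$ and $p_{j|i}=1/d$ on
edges. Then
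$$L^*_{m,a}=\tfrac12\log n+O(\log\log n).$$

Indeed, the binary order gives $A\le\frac12\log n$. Conversely, a set
of $r$ vertices spans at most $\frac12r\log_2r$ edges (see
\cite{harper}). Thus $\phi(r)\ge1-\log r/\log n$, and Theorem
\ref{thm:part} gives $A\ge\frac12\log n-2$. Since $H=\log(nd)$, the
formula follows from (P2) and (P3).
\end{em}\end{example}

\begin{example}\begin{em}
Let us consider the discrete torus $(\z/N\z)^d$, where $N\ge4$ is a
power of $2$ and $p_{j|i}=1/(2d)$ on edges. If $N\ge d(1+\log N)$, then
$$d-\log d-c\ \le\ L^*_{m,a}\ \le\ 1.04\,d+c.$$
Thus the optimal loss grows linearly with the intrinsic dimension of
the data, uniformly in the number of points.

For the estimate from below, let $V$ be a set of vertices, and let
$v_\alpha$ be the number of lines in the direction $\alpha$ which meet
$V$. At most $|V|/N$ of them are contained in $V$, and each of the
others carries at least two edges leaving $V$. The Loomis-Whitney
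inequality \cite{lw} states that $\prod_\alpha v_\alpha\ge|V|^{d-1}$.
Hence the proportion of oriented edges starting in $V$ which leave $V$
is at least
$$\frac1{d|V|}\sum_\alpha v_\alpha-\frac1N\ge|V|^{-1/d}-\frac1N.$$
It follows that $\phi(r)\ge r^{-1/d}-1/N$. Integrating over $[1,N^d]$,
by Theorem \ref{thm:part} we obtain that
$$A\ge d\Big(1-\frac{1+\log N}{N}\Big)-2\ge d-3.$$

For the estimate from above, we order $\{0,\ldots,N-1\}^d$ by
interleaving digits. Given an edge in the direction $\alpha$, let $b$
be the position of the highest digit in which that coordinate changes.
The proportion of these edges with $b>l$ is at most $2^{-l}$, so that
the mean of $b$ is at most $2$. Since
$|\pi_i-\pi_j|<2^{(b-1)d+\alpha}$, we have that
$$A\le\Big(d+\frac{d+1}2\Big)\log2\le1.04\,d+1.$$
Both estimates for $L^*_{m,a}$ now follow from (P2) and (P3), because
$D=A-\log(2d)$ and $\Lambda\le4+A$.
\end{em}\end{example}

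\end{document}
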